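\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[Rigidity of cyclotomy]{Strongly Regular Graphs and Fusion Schemes From Cyclotomy of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cyclotomy, Gauss sum, strongly regular graph, fusion scheme, Stickelberger's theorem.}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $N$ be an odd prime divisor of $q-1$ such that $-1$ is not a power of $p$ modulo $N$. We prove that a union of cyclotomic classes of order $N$ can give a strongly regular graph on $\F_q$ only if $\log_pq\le C_\eps(\log_pN)^{4+\eps}$. We also classify all fusion schemes of the cyclotomic scheme of order $N$ when $q>N^{CN}$, and when $N$ is large and $\ord_N(p)\ge N^{3/4+\eps}$: every nontrivial fusion comes from a group of semilinear maps. For composite $N$ with boundedly many prime factors, we show that a strongly regular union which is not of conference, Latin square or negative Latin square type forces $p$ to have polylogarithmic order modulo a non-semi-primitive divisor of $N$.
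\end{abstract}

\maketitle

\section{Introduction}

A regular graph that is neither complete nor edgeless is \emph{strongly regular} (an srg) if the number of common neighbors of two distinct vertices depends only on whether they are adjacent. Equivalently, its adjacency matrix has exactly two eigenvalues on the orthogonal complement of the all-ones vector \cite[Theorem 9.1.2]{bh}. These are its \emph{restricted} eigenvalues.

Let $q=p^n$ with $p$ prime, let $\gamma$ generate $\F_q^*$, and let $N>1$ divide $q-1$. The \emph{cyclotomic classes} of order $N$ are the cosets $C_i=\gamma^i\la\gamma^N\ra$, $i\in\Z_N$. For $I\subseteq\Z_N$ put $D_I=\bigcup_{i\in I}C_i$. The relations $x-y\in C_i$ form the \emph{cyclotomic scheme} on $\F_q$. We call a partition $I_1,\dots,I_k$ of $\Z_N$ a \emph{fusion} if the relations $x-y\in D_{I_m}$, together with equality, again form an association scheme. Two basic problems of cyclotomy are to decide when the Cayley graph $\Cay(\F_q,D_I)$ is an srg and, more generally, to find all fusions.

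In the \emph{semi-primitive case}, where $-1$ is a power of $p$ modulo $N$, every partition is a fusion \cite{BMW}; see also \cite{bwx}. Outside this case the known examples are of a very special kind. Schmidt and White \cite{SW} conjectured a complete list of the srgs given by a single class. They proved it under the generalized Riemann hypothesis when $\la p\ra$ has index $2$ in $\Z_N^*$; see \cite{AL} for unconditional results. Feng and Xiang \cite{FX} used index $2$ Gauss sums to obtain twelve infinite families of strongly regular unions, and asked about further examples and about fusions. More families were found in \cite{FMX,GXY,Mom}, and related fusions in \cite{IM,FWX}. These papers construct particular sets $I$. Here we study what is possible for \emph{every} set $I$ and \emph{every} index.

Suppose first that $N$ is an odd prime and that we are not in the semi-primitive case. Some fusions always exist. If $H_0\le\la p\ra\le\Z_N^*$ and $b\in\Z_N$, then the sets
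\[
\{b\},\qquad b+tH_0\quad(t\in\Z_N^*/H_0)
\]
form a fusion. Indeed, if $H_0=\la p^i\ra$, they correspond to the orbits on $\F_q^*$ of the group generated by $C_0$ and $x\mapsto\gamma^{b(1-p^i)}x^{p^i}$. We call these fusions \emph{standard}. Theorem~\ref{main} and its corollaries give the following.
\begin{enumerate}
\item If some $\Cay(\F_q,D_I)$ is an srg, then $\log_pq\le C_\eps(\log_pN)^{4+\eps}$.
\item If $q>N^{CN}$, where $C$ is an absolute constant, then every fusion with at least two parts is standard.
\item The conclusion of (2) holds for every $q$ if $\ord_N(p)\ge N^{3/4+\eps}$ and $N\ge N_0(\eps)$.
\end{enumerate}
Thus, for prime $N$ and large $q$, either every partition is a fusion or only the obvious ones are.

For composite $N$ no bound like (1) can hold, as the families of \cite{FX} show. Those families, however, use Gauss sums from a fixed cyclotomic field. Theorem~\ref{descent} shows that a descent of this kind is forced.

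The proofs compare two estimates for the average distance of the $p$-adic valuations of a Gauss sum from $n/2$. A nonstandard fusion makes this average small, while results from analytic number theory make it large. The use of Stickelberger's theorem in this subject goes back to McEliece and is central in \cite{SW}.

We write $X\ll Y$ for $X\le CY$, with subscripts showing what $C$ may depend on.

\section{Gauss sums}

Put $\zeta_d=\exp(2\pi i/d)$. For $a\in\Z_d^*$ let $\sigma_a$ be the automorphism $\zeta_d\mapsto\zeta_d^a$ of $\Q(\zeta_d)$. Let $\psi$ be the canonical additive character of $\F_q$. For a multiplicative character $\chi$ of order $d>1$, the Gauss sum
\[
g(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)
\]
satisfies $|g(\chi)|^2=q$ and $g(\chi^p)=g(\chi)$. Moreover $g(\chi)^d\in\Q(\zeta_d)$ and $\sigma_a(g(\chi)^d)=g(\chi^a)^d$. The sum is \emph{pure} if $g(\chi)/\sqrt q$ is a root of unity.

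Fix a valuation $v$ on $\overline{\Q}$ with $v(p)=1$. Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. Define
\begin{equation}\label{defS}
S(a)=\sum_{i=0}^{n-1}\saw{ap^i/d},\qquad a\in\Z_d^*.
\end{equation}
This function is odd and satisfies $S(pa)=S(a)$.

\begin{thm}[Stickelberger; {\cite[Chapter 6]{Wa}}]\label{stick}
There is $a_0\in\Z_d^*$ such that $v(g(\chi^a))=n/2+S(a_0a)$ for all $a\in\Z_d^*$.
\end{thm}

An algebraic integer all of whose conjugates have modulus $1$ is a root of unity. Hence $g(\chi)$ is pure if and only if $S=0$.

Norms of functions on $\Z_d$ or $\Z_d^*$ will always be averages over the units:
\[
\|F\|_t=\Big(\frac1{\phi(d)}\sum_{a\in\Z_d^*}|F(a)|^t\Big)^{1/t}.
\]
Let $\lambda$ be a character of $\Z_d^*$, and $\lambda^*$ the primitive Dirichlet character inducing it. The Fourier coefficient $\phi(d)^{-1}\sum_a\lambda(a)S(a)$ vanishes unless $\lambda$ is odd and $\lambda(p)=1$. In that case it equals
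\begin{equation}\label{bern}
\frac{n}{\phi(d)}\,B_{1,\lambda^*}\prod_{\ell\mid d}(1-\lambda^*(\ell)),
\end{equation}
and the generalized Bernoulli number $B_{1,\lambda^*}$ is nonzero \cite[Chapter 4]{Wa}. Here and below $\ell$ denotes a prime. We call $\lambda$ \emph{active} if its Fourier coefficient is nonzero.

\begin{lemma}\label{norm}
Let $\alpha,\beta\in\Z[\zeta_d]$ be nonzero, with all conjugates of modulus at most $M$.
\begin{enumerate}
\item The average of $|v(\sigma_a(\beta/\alpha))|$ over $a\in\Z_d^*$ is at most $2\log_pM$.
\item If $g(\chi^a)=\Delta\,\sigma_a(\beta/\alpha)$ for all $a\in\Z_d^*$, with $\Delta$ independent of $a$, then $\|S\|_1\le2\log_pM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $v(\sigma_a\alpha)$ are nonnegative. Their sum is the valuation of the norm of $\alpha$, a nonzero integer of modulus at most $M^{\phi(d)}$. So their average is at most $\log_pM$. The same holds for $\beta$, which gives (1). For (2), Theorem~\ref{stick} gives $2S(a_0a)=v(\sigma_a(\beta/\alpha))-v(\sigma_{-a}(\beta/\alpha))$. Now apply (1).
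\end{proof}

\section{Cyclotomic classes and periods}

Let $\omega$ be the character of $\F_q^*$ with $\omega(\gamma)=\zeta_N$. For $I\subseteq\Z_N$ write $\widehat I(j)=\sum_{i\in I}\zeta_N^{ij}$. The restricted eigenvalues of $\Cay(\F_q,D_I)$ are the sums $\psi(\gamma^aD_I)=\sum_{x\in D_I}\psi(\gamma^ax)$. Directly from the definitions,
\begin{equation}\label{fourier}
\sum_{a\in\Z_N}\psi(\gamma^aD_I)\zeta_N^{aj}=g(\omega^j)\widehat I(-j)\qquad(j\ne0).
\end{equation}
If $I_1,\dots,I_k$ is a fusion, the Bannai--Muzychuk criterion \cite{Ban} gives a partition $J_1,\dots,J_k$ of $\Z_N$ such that $\psi(\gamma^aD_{I_m})$ has a constant value $\theta_{mt}$ for $a\in J_t$. Since $\sum_t\widehat J_t(j)=0$ for $j\neq0$, equation \eqref{fourier} becomes
\begin{equation}\label{fusion}
g(\omega^j)\widehat I_m(-j)=\sum_{t=1}^{k-1}(\theta_{mt}-\theta_{mk})\widehat J_t(j)\qquad(j\ne0).
\end{equation}

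We also need periods in $\Z_c$. For a subgroup $H\le\Z_c^*$ and $a\in\Z_c$, put
\[
\eta_H(a)=\sum_{h\in H}\zeta_c^{ah},\qquad S_H(a)=\sum_{h\in H}\saw{ah/c}.
\]
Let $E(H)=c^{-1}\sum_{a\in\Z_c}|\eta_H(a)|^4$. This is the number of solutions of $h_1+h_2=h_3+h_4$ in $H$. We quote three results; in the first, $\mu$ is the M\"obius function.

\begin{thm}[Davenport \cite{Dav}]\label{dav}
For every $A>0$, uniformly in real $x$ and $y\ge2$,
\[
\sin2\pi x=-\pi\sum_{m\le y}\frac{\mu(m)}m\saw{mx}+O_A\big((\log y)^{-A}\big).
\]
\end{thm}

\begin{thm}[Heath-Brown and Konyagin \cite{HBK}]\label{hbk}
If $H\le\Z_\ell^*$ and $|H|\le\ell^{2/3}$, then $E(H)\ll|H|^{5/2}$.
\end{thm}

\begin{thm}[Bourgain \cite{Bou}]\label{bou}
For every $\delta_0>0$ there is $\eps_0\in(0,1)$ with the following property. If $c\ge2$, $H\le\Z_c^*$ and $|H|\ge c^{\delta_0}$, then $|\eta_H(a)|\ll_{\delta_0}|H|c^{-\eps_0}$ for all $a\in\Z_c^*$.
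\end{thm}

An element $Q=\sum_xQ_x[x]$ of the group ring $\Z[\Z_c^*]$ acts on functions by $(QF)(a)=\sum_xQ_xF(xa)$. Put $|Q|=\sum_x|Q_x|$. We call $Q$ \emph{primitive} if $QF$ vanishes outside $\Z_c^*$ for every function $F$ on $\Z_c$.

\begin{prop}\label{lower}
Let $H\le\Z_c^*$ have order $f$. Let $Q$ be primitive, with $|Q|\le L$ and $QS_H\ne0$. Then for every $\eps>0$,
\[
\|QS_H\|_1\gg_{\eps,L}\frac{f^{3/2-\eps}}{\|\eta_H\|_4^2}.
\]
\end{prop}

\begin{proof}
Put $F=Q(\operatorname{Im}\eta_H)$. The odd function $a\mapsto\saw{a/c}$ on $\Z_c$ is a linear combination of the functions $\sin(2\pi ma/c)$. So $QS_H$ is a linear combination of the functions $a\mapsto F(ma)$, and therefore $F\ne0$.

We have $2iF(a)=\sum_{b\in\Z_c^*}w(b)\zeta_c^{ab}$, where $w$ is integer valued and constant on cosets of $H$. Thus $w$ is nonzero at $f$ or more points. Since $F$ vanishes off the units, Parseval's identity gives $\|F\|_2^2\ge f/4$. Also $\|F\|_4\le L\|\eta_H\|_4$. By H\"older's inequality,
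\begin{equation}\label{holder}
\|F\|_1\ge\frac{\|F\|_2^3}{\|F\|_4^2}\ge\frac{f^{3/2}}{8L^2\|\eta_H\|_4^2}\ge\frac1{8L^2f^{1/2}}.
\end{equation}

On the other hand, Theorem~\ref{dav} gives
\[
F(a)=-\pi\sum_{m\le y}\frac{\mu(m)}m(QS_H)(ma)+O_A\big(Lf(\log y)^{-A}\big).
\]
The terms with $\gcd(m,c)>1$ vanish because $Q$ is primitive. Hence
\[
\|F\|_1\le\pi(1+\log y)\|QS_H\|_1+O_A\big(Lf(\log y)^{-A}\big).
\]
Take $A=2/\eps$ and $\log y=Kf^\eps$, with $K$ large in terms of $\eps$ and $L$. By \eqref{holder} the error term is then at most $\|F\|_1/2$. So $\|QS_H\|_1\gg_{\eps,L}f^{-\eps}\|F\|_1$, and \eqref{holder} finishes the proof.
\end{proof}

\section{The case where $N$ is prime}

In this section $N$ is an odd prime and $H=\la p\ra\le\Z_N^*$ does not contain $-1$. We write
\[
f=|H|,\qquad e=(N-1)/f,\qquad q=p^{fs}.
\]
Note that $e\ge2$.

\begin{thm}\label{main}
If there is a nonstandard fusion with $k\ge2$ parts, then for every $\eps>0$,
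\begin{equation}\label{mainineq}
s\cdot\max\big(f^{1/4},\,f/\sqrt N\big)\ll_\eps f^\eps\min(k,e)\log_pN.
\end{equation}
\end{thm}

We first give a criterion for a partition to be standard. Its proof is in the style of the polynomial proofs of Burnside's theorem on groups of prime degree \cite{DKM}, and we claim no novelty for it. It uses a theorem of Carlitz, Lewis, Mills and Straus \cite{CLMS}: a polynomial of degree $\delta$, $1\le\delta<N$, over the prime field $\F_N$ that takes exactly $\lceil N/\delta\rceil\ge3$ values has the form $u(x-b)^\delta+u'$.

\begin{lemma}\label{equit}
Let $\mathcal A$ be the space of complex functions on $\Z_N$ that are constant on each part of a partition $I_1,\dots,I_k$, where $k\ge2$. If $\mathcal A$ is invariant under the operator $(TF)(x)=\sum_{h\in H}F(x+h)$, then the partition is standard.
\end{lemma}

\begin{proof}
The operator $T$ maps the indicator function of each part to an integer valued function in $\mathcal A$. So $T$ also preserves the algebra $\mathcal B$ of $\F_N$-valued functions that are constant on the parts. Regard these functions as polynomials of degree less than $N$, and let $\mathcal D$ be the set of degrees of the nonzero ones. Then $|\mathcal D|=\dim\mathcal B=k$. The set $\mathcal D$ has the following properties.
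\begin{itemize}
\item It contains $N-1$, since the indicator of $I_1$ has coefficient $-|I_1|\neq0$ at $x^{N-1}$.
\item If $a,b\in\mathcal D$ and $a+b<N$, then $a+b\in\mathcal D$.
\item If $a\in\mathcal D$ and $a\ge f$, then $a-f\in\mathcal D$. Indeed, $\sum_{h\in H}h^i$ is $f$ or $0$ according as $f$ divides $i$ or not, so $(T-f)x^a$ has leading term $f\binom afx^{a-f}\ne0$.
\end{itemize}
Hence $0,f\in\mathcal D$, and whether $a\in[0,N-1]$ lies in $\mathcal D$ depends only on $a$ modulo $f$. Since $2f<N$, the residues that occur are closed under addition. So $\mathcal D=\{0,\delta,2\delta,\dots,N-1\}$ for some divisor $\delta$ of $f$, and $k=(N-1)/\delta+1=\lceil N/\delta\rceil\ge3$.

Choose $P\in\mathcal B$ of degree $\delta$. It takes at least $\lceil N/\delta\rceil=k$ values, so its level sets are exactly the parts. By the theorem just quoted, $P=u(x-b)^\delta+u'$. Its level sets are $\{b\}$ and the sets $b+tH_0$, where $H_0\le H$ has order $\delta$.
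\end{proof}

\begin{lemma}\label{relation}
Suppose that there is a nonstandard fusion with $k\ge2$ parts. Then there are $j,j'\in\Z_N^*$ with $jH\ne j'H$, and nonzero $\alpha,\beta\in\Z[\zeta_N]$ with all conjugates of modulus at most $N^{3\min(k,e)}$, such that
\begin{equation}\label{rel}
g(\omega^{aj})\,\sigma_a(\alpha)=g(\omega^{aj'})\,\sigma_a(\beta)\qquad\text{for all }a\in\Z_N^*.
\end{equation}
\end{lemma}

\begin{proof}
Consider the matrices $X=(\widehat I_m(-j))$ and $Y=(\widehat J_m(j))$, with rows indexed by $1\le m<k$ and columns by $j\in\Z_N^*$. Both have rank $k-1$, because the indicators of $k-1$ parts are linearly independent modulo constants. Equation \eqref{fusion} says that
\begin{equation}\label{matrix}
X\operatorname{diag}(g(\omega^j))=\Theta Y
\end{equation}
for a square matrix $\Theta$, which must be invertible. Let $W$ and $W'$ be the row spaces of $X$ and $Y$.

Let $Z\cong\Cc^e$ be the algebra of functions on $\Z_N^*$ that are constant on cosets of $H$. It acts on row vectors by coordinatewise multiplication. The function $G(j)=g(\omega^j)$ is a unit of $Z$, and $WG=W'$. The operator $T$ of Lemma~\ref{equit} multiplies Fourier coefficients by a function in $Z$, and $\mathcal A$ contains the constants. Since the fusion is nonstandard, that lemma shows that $W$ is not invariant under $Z$. We use this in two ways.

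\emph{The bound in terms of $k$.} Some row of the reduced echelon form of $X$ is not supported on a single coset of $H$. Let $j$ be its pivot, and let $j'\notin jH$ be a position where it is nonzero. Let $B$ be the tuple of pivot columns, and obtain $B'$ from $B$ by replacing $j$ with $j'$. The minors $X_B$ and $X_{B'}$ are nonzero, and by \eqref{matrix} so are $Y_B$ and $Y_{B'}$.

Multiplying all column indices by $a$ applies $\sigma_a$ to a minor. So \eqref{matrix} gives
\[
\sigma_a(X_B)\prod_{i\in B}g(\omega^{ai})=\det\Theta\cdot\sigma_a(Y_B),
\]
and likewise for $B'$. Dividing the two equations gives \eqref{rel} with $\alpha=X_BY_{B'}$ and $\beta=X_{B'}Y_B$. By Parseval's identity the rows of $X$ and $Y$ have length at most $N$. By Hadamard's inequality the conjugates of $\alpha$ and $\beta$ have modulus at most $N^{2k}$.

\emph{The bound in terms of $e$.} By Fourier inversion, a vector $w$ lies in $W'$ if and only if $\sum_jw_j(\zeta_N^{-jx}-\zeta_N^{-jy})=0$ whenever $x$ and $y$ lie in the same part $J_t$. For each such pair and each $m<k$, define $\tau\in Z$ by
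\[
\tau(K)=\sum_{j\in K}\widehat I_m(-j)\big(\zeta_N^{-jx}-\zeta_N^{-jy}\big),\qquad K\in\Z_N^*/H.
\]
These vectors have entries in $\Z[\zeta_N]$ and length at most $N^3$, and they satisfy $\sigma_a(\tau(K))=\tau(aK)$. Let $V$ be their span. With respect to the bilinear form $\sum_Kz(K)\tau(K)$ we have
\[
V^\perp=\{z\in Z:Wz\subseteq W'\}=GZ_0,\qquad\text{where }Z_0=\{z\in Z:Wz\subseteq W\}.
\]
Now $Z_0$ is a proper subalgebra of $Z$ containing $1$. So there are distinct cosets $jH$ and $j'H$ that it does not separate. Hence $V$ contains a nonzero vector $u$ supported on these two cosets. Since $G\in V^\perp$, this vector is unique up to a scalar, and both of its entries are nonzero.

Form a matrix whose rows are $t=\dim V\le e$ independent vectors $\tau$. By the uniqueness of $u$, its columns other than $jH$ and $j'H$ have rank $t-1$. Choose $t-1$ independent columns among them. The function sending $K$ to the minor on these columns and $K$ is a nonzero element of $V$ supported on the two cosets. We take it as $u$. Then $\alpha=u(jH)$ and $\beta=-u(j'H)$ lie in $\Z[\zeta_N]$, and their conjugates have modulus at most $N^{3e}$.

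Finally, $u$ is a $\Z[\zeta_N]$-linear combination of the vectors $\tau$. So the vector $K\mapsto\sigma_a(u(a^{-1}K))$ also lies in $V$. Its orthogonality to $G$ is \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $j,j'$ from Lemma~\ref{relation} and put $Q=[j]-[j']$. This element is primitive, since $(QF)(0)=0$ for every $F$. For $d=N$ we have $S=sS_H$. Theorem~\ref{stick}, equation \eqref{rel} and Lemma~\ref{norm}(1) give
\begin{equation}\label{upper}
s\|QS_H\|_1\le6\min(k,e)\log_pN.
\end{equation}

Since $-1\notin H$, the odd characters of $\Z_N^*/H$ generate its character group. One of them therefore separates $j$ from $j'$. It is active by \eqref{bern}, so $QS_H\ne0$.

Parseval's identity gives $\|\eta_H\|_2^2=(Nf-f^2)/(N-1)\le f$, and $|\eta_H(a)|\le\sqrt N$ for $a\ne0$ because $\eta_H$ is constant on cosets of $H$. Hence $\|\eta_H\|_4^4\le Nf$. This is at most $f^{5/2}$ when $f\ge N^{2/3}$. For smaller $f$, Theorem~\ref{hbk} gives $\|\eta_H\|_4^4\le2E(H)\ll f^{5/2}$. In all cases $\|\eta_H\|_4^4\ll\min(f^{5/2},Nf)$. By Proposition~\ref{lower},
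\[
\|QS_H\|_1\gg_\eps f^{-\eps}\max\big(f^{1/4},\,f/\sqrt N\big).
\]
Comparing this with \eqref{upper} proves the theorem.
\end{proof}

\begin{corollary}\label{srg}
If $\Cay(\F_q,D_I)$ is an srg for some $I\subset\Z_N$, then
\[
\log_pq\ll_\eps(\log_pN)^{4+\eps}.
\]
For fixed $p$, only $O_{p,\eps}((\log x)^{8+\eps})$ non-semi-primitive primes $N\le x$ admit such a graph in some field of characteristic $p$.
\end{corollary}

\begin{proof}
The set $I$ and its complement form a fusion with two parts. It is nonstandard, since a standard fusion has at least $e+1\ge3$ parts. For $0<\eps<1/4$, \eqref{mainineq} gives $(fs)^{1/4-\eps}\ll_\eps\log_pN$. This is the first assertion, after renaming $\eps$.

Each prime counted in the second assertion divides $p^f-1$ for some $f\ll_\eps(\log x)^{4+\eps}$, and $p^f-1$ has at most $f\log_2p$ prime divisors. Summing over $f$ finishes the proof.
\end{proof}

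\begin{corollary}\label{class}
There is an absolute constant $C$, and for each $\eps>0$ a constant $N_0(\eps)$, such that every fusion with at least two parts is standard in each of the following cases:
\begin{enumerate}
\item $q>N^{CN}$;
\item $f\ge N^{3/4+\eps}$ and $N\ge N_0(\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that there is a nonstandard fusion with at least two parts. Taking $\eps=1/4$ in \eqref{mainineq} gives $s\log p\ll e\log N$, so $\log q\ll N\log N$. The same inequality, for general $\eps$, also gives $f^2\ll_\eps N^{3/2+\eps}\log N$. This contradicts (2) when $N$ is large.
\end{proof}

In particular, for any fixed index $e$ and all large primes $N$, part (2) determines the fusions in every characteristic and every extension degree.

\section{The case $N=\ell_1^{m_1}\cdots\ell_r^{m_r}$}

In this section $N>1$ is any divisor of $q-1$ with at most $r$ distinct prime factors. Implied constants may depend on $r$. We say that $D_I$ is \emph{two-valued} if the sums $\psi(xD_I)$, $x\in\F_q^*$, take exactly two values. This covers strongly regular graphs and also skew Hadamard difference sets. For a multiplicative character $\chi$ we write $\chi(D_I)=\sum_{x\in D_I}\chi(x)$.

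\begin{thm}\label{descent}
There is a constant $C=C(r)$ with the following property. Let $D_I$ be two-valued, and let $\chi$ be a nontrivial character of $\F_q^*$ with $\chi(D_I)\ne0$. Then either $g(\chi)$ is pure, or $N$ has a divisor $c$ such that
\begin{enumerate}
\item some positive power of $g(\chi)$ lies in $\Q(\zeta_c)$;
\item $-1$ is not a power of $p$ modulo $c$;
\item $\ord_c(p)\le(C\log_pN)^C$.
\end{enumerate}
\end{thm}

We begin with a fourth moment estimate for composite moduli.

\begin{lemma}\label{moment}
There is $\delta=\delta(r)>0$ with the following property. Let $c$ be prime to $p$ and have at most $r$ distinct prime factors, and let $H=\la p\ra\le\Z_c^*$ have order $f$. If some primitive Dirichlet character modulo $c$ is trivial on $H$, then $\|\eta_H\|_4^4\ll f^{3-\delta}$.
\end{lemma}

\begin{proof}
We may assume that $f\ge64$. Put $R=f^{1/(3r)}$, so that $1<R^r\le\sqrt f/2$. Take $\eps_0$ from Theorem~\ref{bou} with $\delta_0=1/(12r^2)$.

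Write $\ell'=\ell$ for odd $\ell$, and $2'=4$. As $c$ is a conductor, $c_0=\prod_{\ell\mid c}\ell'$ divides $c$. The kernel of $\Z_c^*\to\Z_{c_0}^*$ is cyclic, and each of its subgroups of prime order $\ell$ is the kernel of $\Z_c^*\to\Z_{c/\ell}^*$. By hypothesis $H$ contains none of these subgroups. So $H$ embeds in $\Z_{c_0}^*$.

Call a prime $\ell\mid c$ \emph{heavy} if the exact power $\ell^b$ dividing $c$ exceeds $f^4$. Let $m$ be the part of $c$ prime to all heavy primes, so that $m\le f^{4r}$. Put
\[
H_1=\{h\in H:\ h\equiv1\ (\mathrm{mod}\ \ell')\text{ for every heavy }\ell\}.
\]

\emph{Case 1: $|H_1|<\sqrt f$.} Then $\sqrt f<[H:H_1]\le2\prod_{\ell\text{ heavy}}\ord_\ell(p)$. So some odd heavy prime $\ell$ has $f_\ell:=\ord_\ell(p)\ge R$.

If $f_\ell\le\ell^{2/3}$, let $\bar H$ be the image of $H$ modulo $\ell$. Theorem~\ref{hbk} gives $E(\bar H)\ll|\bar H|^3R^{-1/2}$.

Otherwise $\ell<f^{3/2}$, so $\ell^{b-1}>f$. Then $b\ge2$ and $\ord_{\ell^2}(p)=f_\ell$, since otherwise $\ord_{\ell^b}(p)=f_\ell\ell^{b-1}>f$. Let $\bar H$ be the image of $H$ modulo $\ell^2$. Theorem~\ref{bou} for the moduli $\ell$ and $\ell^2$, together with Parseval's identity, gives
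\[
E(\bar H)\le\frac{f_\ell^4}{\ell^2}+f_\ell\max_{a\ne0}|\eta_{\bar H}(a)|^2\ll|\bar H|^3R^{-\eps_0}.
\]

In both situations $E(H)\le(f/|\bar H|)^3E(\bar H)$, because three terms of a solution determine the fourth. Since $\|\eta_H\|_4^4\le(c/\phi(c))E(H)\le2^rE(H)$, the lemma follows in this case.

\emph{Case 2: $|H_1|\ge\sqrt f$.} Since $H_1$ embeds in $\Z_{c_0}^*$, its image modulo some prime $\ell_0\mid m$ has order at least $R$.

Let $h\in H_1$, let $\ell$ be heavy, and put $\ell^t=\gcd(h-1,\ell^b)$. Then $h$ has order $\ell^{b-t}\le f$ modulo $\ell^b$, so $t\ge b/2$. Therefore $(u-1)h\equiv u-1\pmod{c/m}$ for all $u,h\in H_1$. Let $a\in\Z_c^*$. By the Chinese remainder theorem there is $a_1\in\Z_m^*$ such that
\[
|\eta_{H_1}(a)|^2=\sum_{u\in H_1}\sum_{h\in H_1}\zeta_c^{a(u-1)h}\le\sum_{u\in H_1}\Big|\sum_{h\in H_1}\zeta_m^{a_1(u-1)h}\Big|.
\]
At most $|H_1|/R$ elements $u$ are congruent to $1$ modulo $\ell_0$. For any other $u$, the order $m'$ of $\zeta_m^{a_1(u-1)}$ is a multiple of $\ell_0$. So $m'>R$, and the image of $H_1$ modulo $m'$ has order at least $R\ge(m')^{\delta_0}$. By Theorem~\ref{bou} the inner sum is $O(|H_1|R^{-\eps_0})$.

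Thus $|\eta_{H_1}(a)|^2\ll|H_1|^2R^{-\eps_0}$. Summing over the cosets of $H_1$ in $H$ gives $|\eta_H(a)|^2\ll f^2R^{-\eps_0}$ for all units $a$. Finally $\|\eta_H\|_2^2\le2^rf$ by Parseval's identity, so $\|\eta_H\|_4^4\ll f^3R^{-\eps_0}$.
\end{proof}

\begin{prop}\label{height}
Let $d$ divide $q-1$ and have at most $r$ distinct prime factors. Suppose that the function $S$ in \eqref{defS} is nonzero. Then $d$ has a divisor $c$ such that $S(a)$ depends only on $a$ modulo $c$, and
\[
\ord_c(p)\le(C\|S\|_1)^C,\qquad C=C(r).
\]
\end{prop}

\begin{proof}
Let $c_1$ be maximal under divisibility among the conductors of active characters, and let $\lambda_0$ be active of conductor $c_1$. Put $H=\la p\ra\le\Z_{c_1}^*$ and $f=|H|$. We will show that
\begin{equation}\label{goal}
\|S\|_1\gg f^{\delta/4},
\end{equation}
with $\delta$ as in Lemma~\ref{moment}. This suffices. Indeed, take $c$ to be the least common multiple of the conductors of all active characters, so that $S$ factors through $\Z_c^*$. Then $c$ is the least common multiple of at most $r$ maximal conductors, and $\ord_c(p)$ is at most the product of the corresponding orders.

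For each $\ell\mid d$, let $d_\ell$ be the largest divisor of $d$ prime to $\ell$, and choose $x_\ell\in\Z_d^*$ as follows.
\begin{itemize}
\item If $\ell^b$ exactly divides $c_1$ with $b\ge1$, choose $x_\ell\equiv1\pmod{d_\ell\ell^{b-1}}$ with $\lambda_0(x_\ell)\ne1$. Any $\lambda$ with $\lambda(x_\ell)\ne1$ then has conductor divisible by $\ell^b$.
\item If $\ell\nmid c_1$, choose $x_\ell\equiv\ell^{-1}\pmod{d_\ell}$. Then $\bar\lambda(x_\ell)=\lambda^*(\ell)$ whenever the conductor of $\lambda$ is prime to $\ell$. In particular $\lambda_0(x_\ell)\ne1$, by \eqref{bern}.
\end{itemize}
Put
\[
Q_1=\prod_{\ell\mid c_1}(1-[x_\ell]),\qquad Q=\prod_{\ell\mid d}(1-[x_\ell]).
\]
We claim that, as functions on $\Z_d^*$,
\begin{equation}\label{project}
Q_1S=\kappa\,QS_H,\qquad\text{where }\kappa=\frac{n\,\phi(c_1)}{f\,\phi(d)}.
\end{equation}
To see this, compare Fourier coefficients. The operator $[x]$ multiplies the coefficient at $\lambda$ by $\bar\lambda(x)$. So $Q_1$ kills the coefficients at all characters whose conductor is not a multiple of $c_1$. By the maximality of $c_1$, both sides of \eqref{project} involve only characters of conductor $c_1$. For these, the equality follows from \eqref{bern}, applied to both $S$ and $S_H$.

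Next we bound $\kappa$ from below. Let $e_d$ and $e_1$ be the indices of $\la p\ra$ in $\Z_d^*$ and $\Z_{c_1}^*$. Since $n\ge\ord_d(p)$, we have $\kappa\ge e_1/e_d$. Let $P$ be the image of $(1-[-1])Q$ in the integral group ring of $\Z_d^*/\la p\ra$. It is nonzero, since $\lambda_0(P)\ne0$. Hence
\[
\sum_{\lambda(p)=1}|\lambda(P)|^2\ge e_d.
\]
Each term is at most $4^{r+1}$. If a term is nonzero, then $\lambda$ is odd and $\lambda(x_\ell)\ne1$ for all $\ell\mid d$. By the choice of the $x_\ell$ and \eqref{bern}, such a $\lambda$ is active and has conductor divisible by $c_1$, hence equal to $c_1$. So there are at most $e_1$ nonzero terms. It follows that $\kappa\ge4^{-r-1}$.

The image of $Q$ in $\Z[\Z_{c_1}^*]$ is primitive, because $x_\ell a\equiv a\pmod{c_1}$ whenever $\ell$ divides both $a$ and $c_1$. Also $|Q|\le2^r$, and $QS_H\ne0$ since its coefficient at $\lambda_0$ is nonzero. Proposition~\ref{lower} with $\eps=\delta/4$ and Lemma~\ref{moment} give $\|QS_H\|_1\gg f^{\delta/4}$. As $\|Q_1S\|_1\le2^r\|S\|_1$, equation \eqref{project} now gives \eqref{goal}.
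\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Let $\theta_1,\theta_2$ be the two values, and put $\Delta=\theta_1-\theta_2$ and $J=\{a:\psi(\gamma^aD_I)=\theta_1\}$. By \eqref{fourier},
\begin{equation}\label{two}
g(\omega^j)\widehat I(-j)=\Delta\widehat J(j)\qquad(j\ne0).
\end{equation}
Since $\chi(D_I)\ne0$, we have $\chi=\omega^j$ for some $j$ with $\widehat I(-j)\neq0$. Let $d$ be the order of $\chi$. Lemma~\ref{norm}(2), with $\alpha=\widehat I(-j)$ and $\beta=\widehat J(j)$, gives $\|S\|_1\le2\log_pN$.

If $g(\chi)$ is not pure, then $S\ne0$, and Proposition~\ref{height} gives a divisor $c$ satisfying (3). Statement (2) holds because $S$ is a nonzero odd function on $\Z_c^*$ that is invariant under multiplication by $p$.

For (1), let $b\in\Z_d^*$ with $b\equiv1\pmod c$. The number $\sigma_b(g(\chi)^d)/g(\chi)^d$ is a unit at the primes above $p$ by Theorem~\ref{stick}, and at all other primes because $g(\chi)$ divides $q$. All its conjugates have modulus $1$, so it is a root of unity in $\Q(\zeta_d)$. Thus $\sigma_b$ fixes $g(\chi)^{2d}$, and $g(\chi)^{2d}\in\Q(\zeta_c)$.
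\end{proof}

Recall that an srg on $q$ vertices whose restricted eigenvalues differ by $\sqrt q$ is a conference graph or has Latin square or negative Latin square parameters; see \cite[Section 6]{CGS}.

\begin{corollary}\label{latin}
Suppose that $\Cay(\F_q,D_I)$ is an srg of none of these three types. Then $N$ has a divisor $c$ such that $-1$ is not a power of $p$ modulo $c$ and $\ord_c(p)\le(C\log_pN)^C$, where $C=C(r)$.
\end{corollary}

\begin{proof}
Suppose not. By Theorem~\ref{descent}, $v(g(\omega^j))=n/2$ whenever $j\ne0$ and $\widehat I(-j)\ne0$. If $v(\Delta)<n/2$, then \eqref{two} gives $v(\widehat J(j))>0$ for all $j\ne0$. Choose $x\in J$ and $y\notin J$. Fourier inversion gives
\[
N=\sum_{j\ne0}\widehat J(j)\big(\zeta_N^{-jx}-\zeta_N^{-jy}\big),
\]
which contradicts $p\nmid N$. Interchanging $I$ and $J$ excludes $v(\Delta)>n/2$. So $v(\Delta^2)=n$.

For an srg, $\Delta^2$ is a positive integer. Fourier inversion on $\F_q$ gives $q/\Delta=\psi(-xD_J)-\psi(-yD_J)$ for $x\in D_I$ and $y\in\F_q^*\setminus D_I$. Hence $\Delta^2$ divides $q^2$. Therefore $\Delta^2=q$, a contradiction.
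\end{proof}

For prime powers, the bound can be made independent of the exponent.

\begin{corollary}\label{power}
Let $N=\ell^m$, where $\ell$ is odd and $-1$ is not a power of $p$ modulo $\ell$. Put $f=\ord_\ell(p)$, and let $\ell^b$ exactly divide $p^f-1$. If some $D_I$ is two-valued, then $f\le(Cb\log_p\ell)^C$ for an absolute constant $C$.
\end{corollary}

\begin{proof}
Take $m$ minimal such that $D_I$ is a union of classes of order $\ell^m$. Then $m\ge1$. Also $\widehat I(-1)\ne0$, since otherwise $I$ would be a union of cosets of the subgroup of order $\ell$ of $\Z_N$. Let $S$ be defined with $d=N$. It is nonzero, since an odd character modulo $\ell$ that is trivial on $p$ is active. By Proposition~\ref{height} it suffices to show that $\|S\|_1\le2b\log_p\ell$. For $m\le b$ this follows from \eqref{two} and Lemma~\ref{norm}(2).

Let $m>b$, and put $\xi=\widehat J(1)/\widehat I(-1)$. By \eqref{two}, $\sigma_a(\xi)=g(\omega^a)/\Delta$ for all $a\in\Z_N^*$. So $\xi$ is fixed by $\sigma_p$. Since $p^f$ generates the group of residues congruent to $1$ modulo $\ell^b$, we get $\xi\in\Q(\zeta_{\ell^b})$.

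Expand $\widehat I(-1)$ and $\widehat J(1)$ in the basis $\zeta_N^i$, $0\le i<\ell^{m-b}$, of $\Q(\zeta_N)$ over $\Q(\zeta_{\ell^b})$. Their coordinates $\alpha_i$ and $\beta_i$ are sums of at most $\ell^b$ roots of unity, and $\beta_i=\xi\alpha_i$. Apply Lemma~\ref{norm}(2) to a pair with $\alpha_i\ne0$.
\end{proof}

\section{Concluding Remarks}

In the twelve families of \cite{FX}, where $N=p_1^m$ or $N=p_1^mp_2$, one can take $c=p_1$ or $c=p_1p_2$ in Theorem~\ref{descent}. Momihara \cite{Mom} showed how suitable initial examples lift to infinite families. Theorem~\ref{descent} is a partial converse: every nonpure Gauss sum occurring in a strongly regular union has a power defined at a modulus where $p$ has small order.

Our results do not prove the conjecture of Schmidt and White, and they do not classify the strongly regular unions in the range that Corollary~\ref{srg} leaves open. That range contains genuine examples, such as the subfield examples and the sporadic examples of \cite{SW} for which $N$ is prime. The exponent $4+\eps$ comes from Theorem~\ref{hbk}; an estimate $\|\eta_H\|_4^4\ll_\eps f^{2+\eps}$ would replace it by $2+\eps$. We have not computed the implied constants. The classical proof of Theorem~\ref{dav} uses Siegel's theorem and does not give effective ones.

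\end{document}
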